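\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[4]
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Clin}{C_{\mathrm{lin}}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The Capacity of Private Information Retrieval from MDS Coded Servers under Large Collusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study private information retrieval (PIR) of one out of $M$ files that are stored on $N$ servers by an $(N,K)$ Reed--Solomon code, when any $T$ servers may collude. For $K,T\ge2$ and $K+T\le N$, the capacity with finitely many files has been an open problem. We determine it for every $K$ and $M$ when the collusion is large: if $(M-1)(N-T)+1\le N/K$, then the capacity is $\big(1+\frac TN+\ldots+(\frac TN)^{M-1}\big)^{-1}$, the same as for replicated storage. The range of $N-T$ in which this formula holds is found exactly for two files, and up to a constant factor for more files. For two files we also show that the linear capacity is $\big(2-\frac{(N-K)(N-T+1)}{N^2}\big)^{-1}$ if $N$ divides $K(T-1)$, and we determine its inverse to within $1/N$ otherwise. Finally, we close the gap left by Sun and Jafar for $(N,K,T,M)=(4,2,2,2)$: with a suitable Reed--Solomon code the capacity is $8/13$, although schemes that are linear over the storage field cannot exceed $3/5$.
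\end{abstract}

\section{Introduction}
Large databases are usually spread over many servers, and the requests of a user can say a great deal about that user. Private information retrieval (PIR), introduced by Chor \textit{et al.} \cite{Chor}, lets the user download one of $M$ files from $N$ servers while hiding which one. Its efficiency is measured by the rate, the ratio of the file length to the amount downloaded. The supremum of the rates is the capacity. Put
\begin{equation*}
R(\rho)\triangleq\left(1+\rho+\ldots+\rho^{M-1}\right)^{-1}.
\end{equation*}
Sun and Jafar proved that the capacity for replicated storage is $R(1/N)$ \cite{SJ}, and that it is $R(T/N)$ if any $T$ servers may collude \cite{SJT}. Banawan and Ulukus proved that it is $R(K/N)$ if the servers do not collude and each file is stored by an $(N,K)$ maximum distance separable (MDS) code \cite{BU}.

The combination of coding and collusion is much less understood. For Reed--Solomon (RS) storage with $K+T\le N$, Freij-Hollanti \textit{et al.} achieved the rate $1-\frac{K+T-1}{N}$ and conjectured that the capacity is $R\big(\frac{K+T-1}{N}\big)$ \cite{FGHK}. Zhang and Ge gave a scheme for arbitrary MDS codes \cite{ZG}. Schemes with the conjectured rate were studied in \cite{DE,HFLH}. For $N\ge KT$ that rate is the capacity of the linear schemes of full support-rank \cite{HFLH,SZ}.

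Without such a restriction the conjecture is false. For $(N,K,T,M)=(4,2,2,2)$, Sun and Jafar achieved $3/5>4/7$ and showed that $3/5$ is optimal among linear schemes for their code \cite{SJC}. Their bound for arbitrary schemes was $8/13$, and they left this gap open. They also found the two-file capacity for $K=N-1$ and for $(N,K,T)=(4,2,3)$, where $K+T>N$. Recently Sun, Tao, Xu and Zhang achieved $\frac{N^2-N}{N^2+KN-2K}$ for $M=T=2$, proved this rate optimal among linear schemes when $K=2$, and gave an $\epsilon$-error scheme for $T\ge3$ based on exterior products \cite{STXZ}. To the best of our knowledge, the capacity was not known for any finite $M\ge2$ and any $K,T\ge2$ with $K+T\le N$, which is the range of the conjecture.

Our starting point is the work of Zhu, Yan, Qi and Tang \cite{ZYQT} on the file length of coded PIR without collusion (see also \cite{TSC,ZTSL}). They pad the files with dummy zeros and shift one coordinate of the query cyclically by the index of the server, so that every interference codeword is seen alone at just enough servers. Their answers have random length. Their converse follows ranks through individual query realizations, using the fact that what a server receives for one file can also be received for another. We carry these ideas over to colluding servers and add one observation: queries that lie on a polynomial curve of degree \emph{less than} $T-1$ can still look uniform to $T$ servers, once each server's rows are suitably mixed. Our contributions are as follows.
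\begin{enumerate}
\item We prove that the capacity is $R(T/N)$ whenever $K(T-1)T^{M-2}\ge(K-1)N^{M-1}$. In this range the servers store $K$ times less than under replication and no rate is lost. The condition is necessary for $M=2$, and a similar condition is necessary for every $M$.
\item For $M=2$ we find the linear capacity when $N\mid K(T-1)$, and its inverse to within $1/N$ for all other parameters.
\item We prove that the capacity for $(N,K,T,M)=(4,2,2,2)$ is $8/13$ for a class of RS codes that contains all those of characteristic two.
\end{enumerate}
Table \ref{tab} lists some values. These results do not give the capacity for all parameters.

\begin{table}[htbp]
\centering
\caption{Some Values Determined in This Paper}\label{tab}
\begin{tabular}{|c|c|c|c|c|}
\hline
$(N,K,T,M)$ & $(4,2,2,2)$ & $(6,2,4,2)$ & $(9,2,7,3)$ & $(10,5,5,2)$\\
\hline
Conjectured in \cite{FGHK} & $4/7$ & $6/11$ & $81/217$ & $10/19$\\
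\hline
This paper & $8/13$ & $3/5$ & $81/193$ & $10/17$\\
\hline
Optimal among & all schemes & all schemes & all schemes & linear schemes\\
\hline
\end{tabular}
\end{table}

Section \ref{model} describes the model. Section \ref{scheme} presents the scheme and states the results, and Section \ref{ach} analyzes the scheme. Section \ref{conv} proves the converse bounds. Section \ref{four} treats the case of four servers, and Section \ref{concl} concludes.

We use the following notation.
\begin{itemize}
\item $[a:b)$ is the set $\{a,\ldots,b-1\}$, and $a^+=\max(a,0)$.
\item $\F^r[x]_{<j}$ is the space of vectors of $r$ polynomials over $\F$, each of degree less than $j$.
\item For an index set $\Gamma$, $A_\Gamma=(A_t)_{t\in\Gamma}$. Distances between distributions are total variation distances.
\item The constants in $O(\cdot)$ depend only on $N,K,T,M$.
\end{itemize}

\section{System Model}\label{model}
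Throughout the paper,
\begin{equation*}
K\ge2,\qquad T\ge2,\qquad M\ge2,\qquad K+T\le N,\qquad \tau\triangleq T/N.
\end{equation*}
Fix distinct $\alpha_0,\ldots,\alpha_{N-1}\in\F_q$. The files $W_0,\ldots,W_{M-1}$ are independent and uniform in $\F_q^\lambda[x]_{<K}$. Thus a file consists of $\lambda$ stripes and has length $L=K\lambda$. Server $t$ stores
\begin{equation*}
\mathbf y_t=\big(W_0(\alpha_t),\ldots,W_{M-1}(\alpha_t)\big).
\end{equation*}
Generalized RS codes are included, since a server can divide by its column multiplier. Entropies are in $q$-ary units.

A user who wants $W_\theta$ proceeds in three phases.
\begin{enumerate}
\item \emph{Query Phase:} The user draws $\mathcal Q^{[\theta]}=(\mathcal Q_t^{[\theta]})_{t\in[0:N)}$ from a finite set, independently of the files, and sends $\mathcal Q_t^{[\theta]}$ to server $t$.
\item \emph{Answer Phase:} Server $t$ returns a string $\mathbf A_t^{[\theta]}$ over $\F_q$, which is a function of its query and of $\mathbf y_t$. The query determines the length of the string.
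\item \emph{Decoding Phase:} The user computes $W_\theta$ from the queries and the answers $\mathbf A^{[\theta]}=\mathbf A^{[\theta]}_{[0:N)}$.
\end{enumerate}
A PIR scheme must meet two requirements.
\begin{itemize}
\item \textbf{Correctness:} $H(W_\theta\mid\mathbf A^{[\theta]},\mathcal Q^{[\theta]})=0$ for every $\theta$.
\item \textbf{Privacy:} For every set $\Gamma$ of $T$ servers, the distribution of $\mathcal Q_\Gamma^{[\theta]}$ does not depend on $\theta$.
\end{itemize}
The download cost $D$ is the expected total length of the answers. By privacy it does not depend on $\theta$. The rate is $L/D$.

\begin{Definition}
A scheme is \emph{linear} if $\mathbf A_t^{[\theta]}=\sum_i\mathcal A_{t,i}W_i(\alpha_t)$, where the matrices $\mathcal A_{t,i}$ over $\F_q$ are determined by the query to server $t$. The \emph{capacity} $C$ is the supremum of the rates over all $\lambda$ and all schemes. The \emph{linear capacity} $\Clin$ is the supremum over linear schemes.
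\end{Definition}

Let $\F$ be an extension of $\F_q$. Since $\alpha_t\in\F_q$, a group of $[\F:\F_q]$ stripes is one RS coded stripe over $\F$, and answers that are linear over $\F$ are linear over $\F_q$. In our constructions we therefore work over an arbitrarily large extension $\F$, count all lengths in symbols of $\F$, and write $\varepsilon=1/|\F|$.

\section{A Coded PIR Scheme with Low-Degree Queries}\label{scheme}

\subsection{The Scheme}
Let $d\in[0:T)$ be an integer that satisfies
\begin{equation}\label{cond}
d\ge(T-1)\left(1-\frac KN\Big(\frac{K+d}{N}\Big)^{M-2}\right).
\end{equation}
Then $d\ge1$. Put $n=K+d<N$ and $\lambda=(N-n)N^M$.

Every answer is divided into \emph{slots} $w=(w_0,\ldots,w_M)\in[0:N)^M\times[0:K)$. File $i$ is \emph{dummy} in slot $w$ if $w_i<n$, and \emph{active} otherwise. Each file is active in
\begin{equation*}
k=K(N-n)N^{M-1}=K\lambda/N
\end{equation*}
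slots. None of this depends on $\theta$.

Now fix $\theta$, and let $w\oplus t$ and $w\ominus t$ be obtained from $w$ by adding and subtracting $t$ modulo $N$ in coordinate $\theta$. For $i\ne\theta$, a slot is \emph{$i$-single} if $i$ is its only active file other than $\theta$. A slot is \emph{mixed} if it has at least two active files other than $\theta$. The shifts preserve both properties. The number of $i$-single slots is $y=K(N-n)Nn^{M-2}<\lambda$, and \eqref{cond} is equivalent to
\begin{equation}\label{cond2}
(T-1)(\lambda-y)\le d\lambda.
\end{equation}

\begin{enumerate}
\item \textbf{Query Phase:} Server $t$ receives a row vector $\mathbf q_{t,i,w}\in\F^\lambda$ for each file $i$ and each slot $w$ in which $i$ is active. The rows $\mathbf q_{t,\theta,w}$ are independent and uniform. For each $i\ne\theta$, the user draws the following independently and uniformly:
\begin{itemize}
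\item a $y\times\lambda$ matrix $P_i(x)$ of polynomials of degree at most $d$;
\item a row $\mathbf p_{i,w}(x)\in\F^\lambda[x]_{<d+1}$ for each mixed slot $w$ in which $i$ is active;
\item a row $\mathbf h_{t,i,w}\in\F^y$ for each server $t$ and each slot $w$ in which $i$ is active.
\end{itemize}
It then sets
\begin{equation}\label{query}
\mathbf q_{t,i,w}=\begin{cases}\mathbf h_{t,i,w}P_i(\alpha_t),&w\text{ is $i$-single},\\
\mathbf h_{t,i,w}P_i(\alpha_t)+\mathbf p_{i,w\oplus t}(\alpha_t),&w\text{ is mixed}.\end{cases}
\end{equation}
\item \textbf{Answer Phase:} Server $t$ is silent in the slots where all files are dummy. In any other slot $w$ it returns
\begin{equation*}
\mathbf A_t(w)=\sum_{i\text{ active in }w}\mathbf q_{t,i,w}W_i(\alpha_t).
\end{equation*}
\item \textbf{Decoding Phase:} This is described in Section \ref{correct}.
\end{enumerate}
The dummy positions and the shift come from \cite{ZYQT}. The numbers of sums of each type follow the pattern of \cite{SJT}. Polynomial queries, with $d=T-1$, come from \cite{FGHK}. As it stands, the scheme is correct and private only up to $O(\varepsilon)$. Section \ref{perf} removes both defects at a vanishing cost.

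Our results are the following four theorems.

\begin{Theorem}\label{t:rate}
If $d\in[0:T)$ satisfies \eqref{cond}, then $\Clin\ge R\big(\frac{K+d}{N}\big)$.
\end{Theorem}

\begin{Theorem}\label{t:cap}
If
\begin{equation}\label{suff}
K(T-1)\,\tau^{M-2}\ge(K-1)N,
\end{equation}
then $C=\Clin=R(T/N)$. Conversely, $C<R(T/N)$ unless
\begin{equation}\label{nec}
K(T-1)\,\frac{1+\tau+\ldots+\tau^{M-2}}{M-1}\ge(K-1)N.
\end{equation}
In particular, for $M=2$ we have $C=\frac{N}{N+T}$ if and only if $K(N-T+1)\le N$.
\end{Theorem}

\begin{Theorem}\label{t:lin}
Let $M=2$ and let $s$ be the fractional part of $K(T-1)/N$. Then
\begin{equation}\label{linb}
\frac{s(1-s)}{K(N-T+1)}\le\frac1{\Clin}-\left(2-\frac{(N-K)(N-T+1)}{N^2}\right)\le\frac sN.
\end{equation}
In particular, the middle term is zero if $N\mid K(T-1)$.
\end{Theorem}

\begin{Theorem}\label{t:four}
Let $(N,K,T,M)=(4,2,2,2)$, and suppose that the cross-ratio of $\alpha_0,\ldots,\alpha_3$ does not lie in the prime field of $\F_q$. Then $C=8/13$ and $\Clin\le3/5$.
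\end{Theorem}

Theorem \ref{t:rate} is proved in Section \ref{ach}, Theorems \ref{t:cap} and \ref{t:lin} in Section \ref{conv}, and Theorem \ref{t:four} in Section \ref{four}.

\subsection{An Illustrative Example}
A small variant of the scheme shows why a degree below $T-1$ can suffice. Let $(N,K,T,M)=(6,2,4,2)$ and $\lambda=3$. Take distinct $\gamma_0,\ldots,\gamma_5\in\F_{11}$ and put $\alpha_t=\gamma_t^3$. These are distinct, since cubing permutes $\F_{11}$. Write $\mathbf v(x)=(1,x,x^2)$.

Suppose that $W_0$ is wanted. The user draws uniform invertible $3\times3$ matrices $S_0,S_1$ and uniform nonzero scalars $c_{t,i}$, all independent. It sends server $t$ the rows
\begin{equation*}
\mathbf q_{t,0}=c_{t,0}\,\mathbf v(\gamma_t)S_0,\qquad\mathbf q_{t,1}=c_{t,1}\,\mathbf v(\alpha_t)S_1.
\end{equation*}
Servers $0,\ldots,3$ return both products $\mathbf q_{t,i}W_i(\alpha_t)$. Servers $4$ and $5$ return their sum.

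The polynomial $\mathbf v(x)S_1W_1(x)$ has degree at most $3$, so the first four servers determine all the interference. The user is left with six values of $\mathbf v(x)S_0W_0(x^3)$. This polynomial has degree at most $5$, and its coefficients are those of $S_0W_0$. Hence $W_0$ is decoded.

For either file, any four servers see four rows of which every three are independent. Invertible matrices and scalars act transitively on such quadruples, so the view is uniform among them. The scheme is therefore private against four servers, although the query curve has degree $2$. Its rate is $6/10=R(4/6)$.

\section{The Achievability of the Scheme}\label{ach}
All the rank conditions that we need follow from one cyclic arrangement.

\begin{Lemma}\label{l:rank}
Let $c\le r$ and $j\ge1$, let $\Gamma$ be a set of servers, and let $B_t$ $(t\in\Gamma)$ be independent uniform $c\times r$ matrices over $\F$. With probability at least $1-jr\varepsilon$, the map $f\mapsto(B_tf(\alpha_t))_{t\in\Gamma}$ on $\F^r[x]_{<j}$ has rank $\min(jr,|\Gamma|c)$.
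\end{Lemma}
\begin{IEEEproof}
Number the servers of $\Gamma$ by $u=0,1,\ldots$, and let the $u$-th matrix select the coordinates $uc,\ldots,uc+c-1$ modulo $r$. Each coordinate of $f$ is then evaluated at $\lfloor|\Gamma|c/r\rfloor$ or $\lceil|\Gamma|c/r\rceil$ distinct points. For this choice the rank is $\min(jr,|\Gamma|c)$. So some minor of that order is a nonzero polynomial, of degree at most $jr$, in the entries of the $B_t$. The Schwartz--Zippel lemma gives the claim.
\end{IEEEproof}

\subsection{Proof of Correctness}\label{correct}
Call a tuple of queries \emph{decodable for $\theta$} if any two collections of files that produce the same answers have the same $W_\theta$. The following steps show that our tuple is decodable with probability $1-O(\varepsilon)$.

\textbf{Step 1.} For $i\ne\theta$, put $G_i=P_iW_i\in\F^y[x]_{<n}$. File $\theta$ is dummy in $yn/N$ of the $i$-single slots. In each of them, server $t$ returns $\mathbf h_{t,i,w}G_i(\alpha_t)$. By Lemma \ref{l:rank} with $(r,j,c)=(y,n,yn/N)$, these symbols determine $G_i$ with probability $1-O(\varepsilon)$. The user subtracts every term $\mathbf h_{t,i,w}G_i(\alpha_t)$ from the answers.

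\textbf{Step 2.} For a mixed slot $v$, let $J_v=\sum_i\mathbf p_{i,v}W_i$, where $i$ runs over the files other than $\theta$ that are active in $v$. Its degree is less than $n$. By \eqref{query}, what remains of $\mathbf A_t(v\ominus t)$ is $J_v(\alpha_t)$, plus a term from $W_\theta$ if $\theta$ is active in $v\ominus t$. As $t$ runs over $[0:N)$, file $\theta$ is dummy in $v\ominus t$ exactly $n$ times. The user thus obtains $n$ values of $J_v$, interpolates it, and cancels it everywhere.

\textbf{Step 3.} The user now has all the $Nk=K\lambda$ symbols $\mathbf q_{t,\theta,w}W_\theta(\alpha_t)$. By Lemma \ref{l:rank} with $(r,j,c)=(\lambda,K,k)$, they determine $W_\theta$ with probability $1-O(\varepsilon)$.

\subsection{Proof of Privacy}
The rows of different files are independent, and the rows of file $\theta$ are uniform. By the next lemma, the whole view of any $T$ servers is therefore within $O(\varepsilon)$ of uniform, for every $\theta$.

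\begin{Lemma}\label{l:priv}
For $i\ne\theta$ and $|\Gamma|=T$, the rows $(\mathbf q_{t,i,w})_{t\in\Gamma,w}$ are within distance $O(\varepsilon)$ of the uniform distribution on $\F^{Tk\lambda}$.
\end{Lemma}
\begin{IEEEproof}
Let $(V_t)_{t\in\Gamma}$ be subspaces of $\F^\lambda$ of dimension $y$. Call them \emph{good} if the evaluation maps
\begin{equation*}
\phi:\F^\lambda[x]_{<d+1}\to\bigoplus_{t\in\Gamma}\F^\lambda/V_t,\qquad
\phi_u:\F^\lambda[x]_{<d}\to\bigoplus_{t\in\Gamma\setminus\{u\}}\F^\lambda/V_t\quad(u\in\Gamma)
\end{equation*}
are all onto. By \eqref{cond2}, each domain has at least the dimension of its target. A uniform $(\lambda-y)\times\lambda$ matrix has full rank with probability $1-O(\varepsilon)$, and its kernel is then a uniform subspace of dimension $y$. So Lemma \ref{l:rank} shows that independent uniform subspaces are good with probability $1-O(\varepsilon)$.

Fix good subspaces. The elements of $\ker\phi$ that vanish at $\alpha_u$ form the space $(x-\alpha_u)\ker\phi_u$, and
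\begin{equation*}
\dim\ker\phi-\dim\ker\phi_u=\big[(d+1)\lambda-T(\lambda-y)\big]-\big[d\lambda-(T-1)(\lambda-y)\big]=y.
\end{equation*}
Hence evaluation at $\alpha_u$ maps $\ker\phi$ onto $V_u$. All $y$ rows of $P_i$ lie in $\ker\phi$ with probability $\varepsilon^{Ty(\lambda-y)}$. Given this, the rows of $P_i(\alpha_u)$ are independent and uniform in $V_u$, so they span $V_u$ with probability at least $1-y\varepsilon$. Therefore the event $\mathcal E$ that $P_i(\alpha_t)$ has row space $V_t$ for every $t\in\Gamma$ satisfies
\begin{equation*}
\Pr(\mathcal E)\ge(1-Ty\varepsilon)\,\varepsilon^{Ty(\lambda-y)}.
\end{equation*}

Condition on any $P_i$ in $\mathcal E$. The rows $\mathbf h_{t,i,w}P_i(\alpha_t)$ are independent and uniform in the respective $V_t$. For a mixed slot $v$ in which $i$ is active, consider the tuple
\begin{equation*}
(\mathbf q_{t,i,v\ominus t})_{t\in\Gamma}=\big(\mathbf p_{i,v}(\alpha_t)+\mathbf h_{t,i,v\ominus t}P_i(\alpha_t)\big)_{t\in\Gamma}.
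\end{equation*}
It is uniform on $(\F^\lambda)^T$, because $\phi$ is onto. These $k-y$ tuples contain each row of a mixed slot exactly once. They are independent of one another and of the rows in the $i$-single slots.

Now take any value of the view in which the $y$ rows in the $i$-single slots of server $t$ form a basis of $V_t$, for every $t\in\Gamma$. Its probability is at least
\begin{equation*}
\Pr(\mathcal E)\,\varepsilon^{Ty^2}\varepsilon^{T\lambda(k-y)}\ge(1-Ty\varepsilon)\,\varepsilon^{Tk\lambda}.
\end{equation*}
As the good subspaces vary, these values have total mass $1-O(\varepsilon)$ under the uniform distribution. The lemma follows.
\end{IEEEproof}

\subsection{Proof of Performance}\label{perf}
Answers of random length allow us to repair both defects exactly: with small probability, the user asks some servers for all that they store. The next lemma is proved in the Appendix. It is in the spirit of the passage from almost $k$-wise to exactly $k$-wise independence in \cite{AGM}, but its loss does not depend on the size of the query alphabet.

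\begin{Lemma}\label{l:exact}
Let $\Omega$ be a finite set of queries such that every tuple in $\Omega^N$ has total answer length $D_0$. Let $\nu_0,\ldots,\nu_{M-1}$ be distributions on $\Omega^N$, and let $\eta\le1/2$. Suppose that
\begin{enumerate}
\item a tuple drawn from $\nu_\theta$ is decodable for $\theta$ with probability at least $1-\eta$;
\item on any $T$ servers, the marginals of any two of the $\nu_\theta$ are within distance $\eta$.
\end{enumerate}
Then there is an exactly correct and exactly private PIR scheme with $D\le D_0+O(\eta L)$. It is linear if the queries in $\Omega$ are.
\end{Lemma}

In our scheme, $D_0=NK(N^M-n^M)$ and $L=K(N-n)N^M$. Hence
\begin{equation*}
\frac L{D_0}=\frac{1-n/N}{1-(n/N)^M}=R\Big(\frac nN\Big).
\end{equation*}
The two preceding subsections verify the hypotheses of Lemma \ref{l:exact} with $\eta=O(\varepsilon)$. Letting $|\F|\to\infty$ proves Theorem \ref{t:rate}.

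\section{The Optimality of the Rate}\label{conv}
Both converse arguments rest on the following form of the observation in \cite{ZYQT}.

\medskip
\noindent\textbf{Observation:} A quantity that is determined by the queries to at most $T$ servers has the same distribution for every $\theta$. Since the queries are independent of the files, the entropy of at most $T$ answers, given all queries and any fixed function of the files, is also the same for every $\theta$.

\subsection{A Bound for Arbitrary Schemes}
The next lemma refines the converse of \cite{SJT} by conditioning on the contents of one server. For $(N,K,T,M)=(4,2,2,2)$ it gives the bound $8/13$ of \cite{SJC}.

\begin{Lemma}\label{l:ent}
For any PIR scheme, the excess $\Delta\triangleq D-L/R(\tau)$ is nonnegative and satisfies
\begin{equation}\label{entM}
\frac{(M-1)(K-1)}{K}L\le\frac{T-1}{N}\,L\sum_{j=0}^{M-2}\tau^j+O(\Delta).
\end{equation}
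For $M=2$,
\begin{equation}\label{ent2}
\frac DL\ge1+\frac TN+\frac1{N-T}\left(\frac{K-1}{K}-\frac{T-1}{N}\right).
\end{equation}
\end{Lemma}
\begin{IEEEproof}
All entropies are conditioned on the queries, which we omit. Let $t_1,\ldots,t_N$ be a uniformly random ordering of the servers, and let $\E$ be the average over orderings. For $m\in[1:M)$ define
\begin{align*}
I_m&=H\big(\mathbf A^{[m]}\mid W_{[m:M)}\big),\\
h_m(j)&=\E\,H\big(\mathbf A^{[m-1]}_{t_1},\ldots,\mathbf A^{[m-1]}_{t_j}\mid W_{[m:M)}\big),\\
g_m(j)&=\E\,H\big(\mathbf A^{[m-1]}_{t_1},\ldots,\mathbf A^{[m-1]}_{t_j}\mid \mathbf y_{t_N},W_{[m:M)}\big).
\end{align*}
Put $I_0=0$ and $g_0=0$. By submodularity, $h_m$ and $g_m$ are nondecreasing and concave, and they vanish at $0$. Hence
\begin{equation*}
e_m\triangleq g_m(T)-g_m(T-1)\ge0,\qquad\beta_m\triangleq h_m(T)-\tau h_m(N)\ge0.
\end{equation*}
Correctness gives $h_m(N)=L+I_{m-1}$ and $D\ge L+I_{M-1}$.

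To bound $I_m$, apply the chain rule, first to the answers of $t_N,t_1,\ldots,t_{T-1}$ and then to the answer of $t_T$. In the second term, replace the answer of $t_N$ by $\mathbf y_{t_N}$, which can only decrease the entropy. Each term now involves $T$ answers, so the Observation yields
\begin{equation}\label{rec}
I_m\ge h_m(T)+e_m=\tau(L+I_{m-1})+\beta_m+e_m.
\end{equation}
Iterating, we obtain
\begin{equation}\label{exc}
\Delta\ge\sum_{m=1}^{M-1}\tau^{M-1-m}(\beta_m+e_m)\ge0.
\end{equation}

Next, $\mathbf y_{t_N}$ and the other $N-1$ answers determine $W_{m-1}$, whose entropy given $\mathbf y_{t_N}$ and $W_{[m:M)}$ is $(K-1)\lambda$. By the chain rule and the Observation,
\begin{equation*}
g_m(N-1)\ge(K-1)\lambda+g_{m-1}(T-1).
\end{equation*}
By concavity, $g_m(N-1)\le g_m(T-1)+(N-T)e_m$. Summing over $m$ and writing $h=h_{M-1}\ge g_{M-1}$, we get
\begin{equation}\label{sum}
(M-1)(K-1)\lambda\le h(T-1)+(N-T)\sum_{m=1}^{M-1}e_m.
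\end{equation}
Concavity of $h$ gives
\begin{equation*}
h(T-1)\le h(T)-\frac{h(N)-h(T)}{N-T}=\frac{T-1}{N}h(N)+\frac{N-T+1}{N-T}\,\beta_{M-1}.
\end{equation*}
As $N-T\ge2$, the last coefficient is at most $N-T$. So \eqref{exc} and \eqref{sum} imply
\begin{equation*}
(M-1)(K-1)\lambda\le\frac{T-1}{N}h(N)+(N-T)\tau^{2-M}\Delta.
\end{equation*}
For $M=2$ we have $h(N)=L$, and this is \eqref{ent2}. In general, \eqref{rec} gives $\tau h(N)\le I_{M-1}\le D-L$, that is, $h(N)\le L\sum_{j=0}^{M-2}\tau^j+\Delta/\tau$. This proves \eqref{entM}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{t:cap}]
Since $\Delta\ge0$, we always have $C\le R(\tau)$. Suppose that \eqref{suff} holds. It implies $K(T-1)\ge(K-1)N$, so $T>K$. For $d=T-K$, condition \eqref{cond} is the same as \eqref{suff}. Theorem \ref{t:rate} then gives $\Clin\ge R(\tau)$.

Conversely, if $C=R(\tau)$, then there are schemes with $\Delta/L$ arbitrarily small, and \eqref{entM} gives \eqref{nec}. For $M=2$, both \eqref{suff} and \eqref{nec} read $K(N-T+1)\le N$.
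\end{IEEEproof}

\begin{Corollary}
The equality $C=R(T/N)$ holds if $(M-1)(N-T)+1\le\frac NK$. It fails if $(M-1)(N-T)>\frac{2N}{K-1}$.
\end{Corollary}
\begin{IEEEproof}
The first claim follows from \eqref{suff} and $\frac{T-1}{N}\tau^{M-2}\ge1-\frac{(M-1)(N-T)+1}{N}$. For the second, put $c=(M-1)(1-\tau)$. Condition \eqref{nec} implies
\begin{equation*}
1-\frac1K\le\frac1{M-1}\sum_{j=1}^{M-1}\tau^j\le\frac{1-e^{-c}}{c}\le\frac2{2+c},
\end{equation*}
and therefore $c\le2/(K-1)$.
\end{IEEEproof}

\begin{Remark}
Lemma \ref{l:ent} holds for any MDS code, linear or not, that encodes each file separately into shares of size $L/K$. If a vanishing error probability is allowed, Fano's inequality changes its estimates only by $o(L)$. So the capacity values in Theorems \ref{t:cap} and \ref{t:four} also hold in the model of \cite{SJC}, with the storage code open to choice.
\end{Remark}

\subsection{Rank Properties of Linear Schemes for Two Files}
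Fix a linear scheme with $M=2$. For a query realization, let $U_t=\ker\mathcal A_{t,1}\subseteq\F_q^\lambda$, and define
\begin{equation*}
Z_j(\Gamma)=\big\{f\in\F_q^\lambda[x]_{<j}:f(\alpha_t)\in U_t\text{ for all }t\in\Gamma\big\},\qquad z_j(\Gamma)=\dim Z_j(\Gamma).
\end{equation*}
Let $\Gamma$ be a uniformly random set of $T$ servers and $t$ a uniformly random element of it. For $1\le j\le K$ put
\begin{equation*}
\delta_j=\E\big[z_j(\Gamma)-z_{j-1}(\Gamma\setminus\{t\})\big],
\end{equation*}
where the average is also over the queries. The kernel of evaluation at $\alpha_t$ on $Z_j(\Gamma)$ is $(x-\alpha_t)Z_{j-1}(\Gamma\setminus\{t\})$. So $\delta_j$ is the average rank of this evaluation. By the Observation, it does not depend on $\theta$. We use $\theta=0$ to relate $\delta_j$ to the download cost, and $\theta=1$ to bound it.

\begin{Lemma}\label{l:chain}
$D\ge2L-\sum_{j=1}^K\delta_j$.
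\end{Lemma}
\begin{IEEEproof}
Take $\theta=0$ and put $Z=Z_K([0:N))$. By correctness, the linear map from $(W_0,W_1)$ to the answers has kernel $\{0\}\times Z$. The download for this realization is therefore at least $2L-\dim Z$.

Order the servers at random as $t_0,\ldots,t_{N-1}$. Let $Z^{(i)}$ consist of the elements of $Z$ that vanish at $\alpha_{t_0},\ldots,\alpha_{t_{i-1}}$, so that $Z^{(0)}=Z$ and $Z^{(K)}=0$. For $i\in[0:K)$, division by $\prod_{u<i}(x-\alpha_{t_u})$ embeds $Z^{(i)}$ in $Z_{K-i}(\{t_i,\ldots,t_{i+T-1}\})$. Hence $\dim Z^{(i)}-\dim Z^{(i+1)}$ is at most the rank of evaluation at $\alpha_{t_i}$ on the latter space. The mean of that rank is $\delta_{K-i}$. Summing over $i$ gives $\E\dim Z\le\sum_j\delta_j$.
\end{IEEEproof}

From now on let $r=N-T+1$ and $\mu=rK/N$.

\begin{Lemma}\label{l:split}
For $1\le j\le K$ we have $\delta_j\le\lambda(r-\mu)/r$. Moreover, there are random integers $b_1,\ldots,b_\lambda$ between $0$ and $K$ such that $\E\sum_ib_i\le\lambda\mu$ and
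\begin{equation}\label{split}
\delta_j\le\E\sum_{i:\,b_i>K-j}\Big(1-\frac{b_i}{r}\Big),\qquad1\le j\le K.
\end{equation}
\end{Lemma}
\begin{IEEEproof}
Take $\theta=1$. By correctness, $Z_K([0:N))=0$ for every realization. Hence $\sum_t(\lambda-\dim U_t)\ge K\lambda$. Evaluation at $\alpha_t$ maps $Z_j(\Gamma)$ into $U_t$, so $\delta_j\le\E\dim U_t\le\lambda(1-K/N)$. This is the first claim.

Let $S$ be a uniformly random set of $T-1$ servers. The polynomial vectors $f$ of arbitrary degree with $f(\alpha_t)\in U_t$ for all $t\in S$ form a free $\F_q[x]$-module of rank $\lambda$. Such a module has a reduced basis $f_1,\ldots,f_\lambda$, meaning that the leading coefficient vectors are linearly independent \cite{Forney}. With $a_i=\deg f_i$, it follows that $\deg\sum_ic_if_i=\max_i(\deg c_i+a_i)$ for all polynomials $c_i$. Consequently,
\begin{equation*}
z_j(S)=\sum_i(j-a_i)^+.
\end{equation*}
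Put $b_i=(K-a_i)^+$, so that $\sum_ib_i=z_K(S)$. The set function $K\lambda-z_K(\cdot)$ is the rank of a family of linear conditions and is thus submodular. Its average over sets of a given size is concave in that size, equals $0$ at $0$, and equals $K\lambda$ at $N$. Therefore $\E z_K(S)\le K\lambda r/N=\lambda\mu$.

Fix $j$, and let $X\subseteq Z_K(S)$ be spanned by the vectors $x^ef_i$ with $a_i<j$ and $0\le e<b_i$. Then $\dim X=\sum_{i:a_i<j}b_i$. Since $Z_K([0:N))=0$, evaluation embeds $X$ in $\bigoplus_{t\notin S}\F_q^\lambda/U_t$. For each $t$, the spaces $X$ and $Z_j(S)$ have the same image in $\F_q^\lambda/U_t$, namely the span of the $f_i(\alpha_t)$ with $a_i<j$. This image has dimension $z_j(S)-z_j(S\cup\{t\})$. Hence
\begin{equation*}
\sum_{i:\,a_i<j}b_i\le\sum_{t\notin S}\big[z_j(S)-z_j(S\cup\{t\})\big].
\end{equation*}
There are $r$ servers outside $S$, and $z_j(S)-z_{j-1}(S)$ is the number of $i$ with $a_i<j$. Thus
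\begin{equation*}
\frac1r\sum_{t\notin S}\big[z_j(S\cup\{t\})-z_{j-1}(S)\big]\le\sum_{i:\,a_i<j}\Big(1-\frac{b_i}r\Big).
\end{equation*}
The condition $a_i<j$ is the same as $b_i>K-j$. Averaging proves \eqref{split}.
\end{IEEEproof}

\subsection{The Linear Capacity for Two Files}
\begin{IEEEproof}[Proof of Theorem \ref{t:lin}]
The integer $d=(T-1)(1-K/N)+s$ is at most $T-1$ and satisfies \eqref{cond} for $M=2$. Theorem \ref{t:rate} gives $1/\Clin\le1+(K+d)/N$, which is the right inequality in \eqref{linb}.

For the left inequality, let $c$ be an integer with $0\le c\le K$. Apply \eqref{split} for $j\le K-c$, and the first bound of Lemma \ref{l:split} for the other $c$ values of $j$. This gives
\begin{equation}\label{master}
r\sum_{j=1}^K\delta_j\le c\lambda(r-\mu)+\E\sum_{i=1}^\lambda(b_i-c)^+(r-b_i).
\end{equation}
Put $b=\lfloor\mu\rfloor\le r-1$, $c_0=2b+1-r$ and $F=(r-1-b)(r-b)\ge0$. For every real $z$,
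\begin{equation}\label{quad}
F-(z-c_0)(r-z)=(z-b)(z-b-1),
\end{equation}
and the right side is nonnegative at integers. We claim that
\begin{equation}\label{claim}
r\sum_{j=1}^K\delta_j\le\lambda\big[F+c_0(r-\mu)\big].
\end{equation}
If $c_0\ge0$, take $c=c_0$, which is allowed because $c_0\le b\le K$. By \eqref{quad}, each summand in \eqref{master} is at most $F$, and \eqref{claim} follows. If $c_0<0$, take $c=0$. By \eqref{quad}, each summand is at most $F+c_0(r-b_i)$. Now \eqref{claim} follows from $\E\sum_ib_i\le\lambda\mu$.

Since $\mu=K-K(T-1)/N$, the fractional part of $\mu$ is $1-s$ if $s>0$, and $0$ otherwise. So \eqref{quad} at $z=\mu$ gives $F+c_0(r-\mu)=\mu(r-\mu)-s(1-s)$. By Lemma \ref{l:chain} and \eqref{claim},
\begin{equation*}
\frac DL\ge2-\frac{\mu(r-\mu)-s(1-s)}{Kr}=2-\frac{(N-K)r}{N^2}+\frac{s(1-s)}{Kr}.
\end{equation*}
This completes the proof.
\end{IEEEproof}

\begin{Remark}
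If $N\to\infty$ with $K/N\to\kappa$ and $T/N\to\tau$, then the two-file linear capacity tends to $(1+\kappa+\tau-\kappa\tau)^{-1}$. The conjecture in \cite{FGHK} predicts $(1+\kappa+\tau)^{-1}$. For $T=2$, the left inequality in \eqref{linb} agrees with the rate achieved in \cite{STXZ}.
\end{Remark}

\section{The Capacity for Four Servers}\label{four}
We now prove Theorem \ref{t:four}. Inequality \eqref{ent2} gives $C\le8/13$, and \eqref{linb} gives $\Clin\le3/5$. It remains to approach the rate $8/13$. The scheme is linear only over the prime field $\F_p$. Subfield linearity is known to help in the repair of RS codes \cite{GW}. Here it lets the servers simulate a second storage code.

\subsection{Two Identities}
Put $\beta_t=\alpha_t^p$, and define the column vectors
\begin{equation*}
\mathbf a_t=\frac{(1,\alpha_t)^\top}{\prod_{u\ne t}(\alpha_t-\alpha_u)},\qquad\mathbf b_t=(1,\beta_t)^\top.
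\end{equation*}
The $\mathbf a_t$ are pairwise independent, and so are the $\mathbf b_t$. For every $f\in\F^2[x]_{<2}$ we have $\sum_tf(\alpha_t)\mathbf a_t^\top=0$.

Consider the equations $\mathbf a_t^\top\Phi\mathbf b_t=0$ for a nonzero $2\times2$ matrix $\Phi$. A matrix of rank one satisfies at most two of them. An invertible matrix that satisfied all four would define a M\"obius map taking each $\alpha_t$ to $\beta_t$. This is impossible: if $\chi$ is the cross-ratio of the $\alpha_t$, then that of the $\beta_t$ is $\chi^p\ne\chi$. Hence the four matrices $\mathbf b_t\mathbf a_t^\top$ are a basis of $\F^{2\times2}$.

Let $\Phi_0,\ldots,\Phi_3$ be the dual basis for the form $\tr(XY)$. Each $\Phi_t$ satisfies three of the equations, so it is invertible. Expanding the matrix unit $\mathbf e_j\mathbf e_i^\top$ in the basis gives $\sum_t\Phi_t(i,j)\,\mathbf b_t\mathbf a_t^\top=\mathbf e_j\mathbf e_i^\top$. Comparing entries, we find that for every $G\in\F^{2\times2}$,
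\begin{equation}\label{ident}
\sum_t\Phi_tG\,\mathbf b_t\mathbf a_t^\top=\tr(G)\,I,\qquad\sum_t\Phi_t^\top G\,\mathbf b_t\mathbf a_t^\top=G^\top.
\end{equation}
The first sum retains one symbol of $G$, and the second retains all four.

\subsection{The Scheme and Its Analysis}
Take $\lambda=4$, so that $L=8$. Split $W_i$ into $f_i,g_i\in\F^2[x]_{<2}$. Raising the entries of $g_i(\alpha_t)$ to the power $p$, server $t$ obtains $G_i\mathbf b_t$. Here $G_i$ is the $2\times2$ matrix of the $p$-th powers of the coefficients of $g_i$, and it determines $g_i$.
\begin{enumerate}
\item \textbf{Query Phase:} The user draws independent uniform invertible $2\times2$ matrices $X_0,Y_0,X_1,Y_1$. It sends server $t$ the matrices $\Psi_{t,0},\Psi_{t,1}$, where
\begin{equation*}
\Psi_{t,\theta}=X_\theta\Phi_t^\top Y_\theta,\qquad\Psi_{t,i}=X_i\Phi_tY_i\quad(i\ne\theta).
\end{equation*}
\item \textbf{Answer Phase:} Server $t$ computes $B_{t,i}=f_i(\alpha_t)+\Psi_{t,i}G_i\mathbf b_t\in\F^2$ for $i=0,1$. Server $0$ returns both vectors. Servers $1$ and $2$ return the two second coordinates and the sum of the first coordinates. Server $3$ returns the two first coordinates and the sum of the second coordinates. Thus $D_0=13$.
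\end{enumerate}

\textbf{Correctness.} Let $i\ne\theta$. By \eqref{ident},
\begin{equation}\label{synd}
\sum_tB_{t,i}\mathbf a_t^\top=\tr(Y_iG_i)\,X_i,\qquad\sum_tB_{t,\theta}\mathbf a_t^\top=X_\theta(Y_\theta G_\theta)^\top.
\end{equation}
Suppose that the second row of $X_i$ is not a multiple of $\mathbf a_3^\top$. This fails with probability $1/(|\F|+1)$. Consider two values of $(B_{t,i})_t$ that agree in the five coordinates returned separately. Their difference has the form $(0,\xi_1\mathbf e_1,\xi_2\mathbf e_1,\xi_3\mathbf e_2)$, where $\mathbf e_1=(1,0)^\top$ and $\mathbf e_2=(0,1)^\top$. By \eqref{synd},
\begin{equation*}
\mathbf e_1(\xi_1\mathbf a_1+\xi_2\mathbf a_2)^\top+\xi_3\mathbf e_2\mathbf a_3^\top=cX_i
\end{equation*}
for some scalar $c$. The second row forces $\xi_3=c=0$, and the first row then forces $\xi_1=\xi_2=0$. So the user knows every $B_{t,i}$, and hence every $B_{t,\theta}$. The second equation in \eqref{synd} gives $G_\theta$. After that, the $B_{t,\theta}$ give $f_\theta$.

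\textbf{Privacy.} For each file, servers $t$ and $u$ see a uniform element of the orbit of $(\Phi_t,\Phi_u)$ or of $(\Phi_t^\top,\Phi_u^\top)$ under simultaneous left and right multiplication by invertible matrices. The first orbit contains $(I,\Phi_u\Phi_t^{-1})$. The second contains $(I,(\Phi_u\Phi_t^{-1})^\top)$. Every square matrix is similar to its transpose, so the orbits coincide. The two files use independent matrices, and therefore the view does not depend on $\theta$.

Lemma \ref{l:exact} applies with $\eta=1/(|\F|+1)$. Letting $|\F|\to\infty$ gives $C\ge8/13$, which completes the proof of Theorem \ref{t:four}.

\begin{Remark}
A cross-ratio of distinct points is never $0$ or $1$, so the theorem covers every $(4,2)$ RS code in characteristic two. It does not cover the particular code $(x,y,x+y,x+2y)$ of \cite{SJC}, whose cross-ratio lies in the prime field.
\end{Remark}

\section{Conclusion}\label{concl}
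We determined the capacity of PIR from RS coded servers with $T$-collusion for every $K$ and $M$ under condition \eqref{suff}, where it equals the capacity for replicated storage. For two files we showed that this condition is exact, found the inverse of the linear capacity to within $1/N$ (exactly when $N\mid K(T-1)$), and settled the case $(N,K,T)=(4,2,2)$ with a suitable code.

The capacity for the remaining parameters is open. So is the exact boundary between \eqref{suff} and \eqref{nec} for $M\ge3$. Theorem \ref{t:four} shows that a complete answer cannot be obtained from schemes that are linear over the field of the RS code.

\section*{Appendix}
\subsection*{Proof of Lemma \ref{l:exact}}
Add to $\Omega$ a query $\bot$, to which a server replies with everything it stores. Let $\nu'_\theta$ be the restriction of $\nu_\theta$ to the tuples that are decodable for $\theta$. Its mass is at least $1-\eta$. For a measure $\pi$ and a set $U$ of coordinates, write $\pi|_U$ for the marginal and $\|\pi\|$ for the $\ell_1$ norm.

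For the sets $U$ of at most $T$ servers, taken in order of decreasing size and ending with $U=\emptyset$, define measures on $\Omega^U$ by
\begin{equation*}
\pi_{\theta,U}=\nu'_\theta|_U+\sum_{S\supsetneq U,\ |S|\le T}\sigma_{\theta,S}|_U,\qquad
\sigma_{\theta,U}=\max_{\theta'}\pi_{\theta',U}-\pi_{\theta,U}\ge0,
\end{equation*}
where the maximum is pointwise. Extend each $\sigma_{\theta,S}$ to $(\Omega\cup\{\bot\})^N$ by giving $\bot$ to all servers outside $S$, and put
\begin{equation*}
\omega_\theta=\nu'_\theta+\sum_{|S|\le T}\sigma_{\theta,S}.
\end{equation*}

For $|U|\le T$ and $x\in\Omega^U$, the $\omega_\theta$-mass of the event $\{\mathcal Q_U=x\}$ is
\begin{equation*}
\pi_{\theta,U}(x)+\sigma_{\theta,U}(x)=\max_{\theta'}\pi_{\theta',U}(x),
\end{equation*}
which does not depend on $\theta$. The case $U=\emptyset$ shows that all the $\omega_\theta$ have the same total mass, and this mass is at least $1/2$. The indicator of $\mathcal Q_t=\bot$ is one minus the sum of the indicators of $\mathcal Q_t=x$ over $x\in\Omega$. By inclusion--exclusion, the entire marginal of $\omega_\theta$ on any $T$ servers is therefore independent of $\theta$. So the user who draws its queries from the normalized $\omega_\theta$ has exact privacy.

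Every tuple in the support of $\omega_\theta$ is either decodable for $\theta$ or sends $\bot$ to at least $N-T\ge K$ servers. In the latter case the user recovers all the files. So the scheme is exactly correct.

Finally, let $s_j$ be the largest mass of a measure $\sigma_{\theta,U}$ with $j\le|U|\le T$, and put $s_{T+1}=0$. The hypotheses give $\|\nu'_\theta|_U-\nu'_{\theta'}|_U\|\le4\eta$ for $|U|\le T$. Hence
\begin{equation*}
\|\sigma_{\theta,U}\|\le\sum_{\theta'}\|\pi_{\theta',U}-\pi_{\theta,U}\|\le M\big(4\eta+2^{N+1}s_{|U|+1}\big).
\end{equation*}
Downward induction gives $s_0=O(\eta)$. Thus $\bot$ is sent with probability $O(\eta)$, and it adds at most $NM\lambda$ symbols to the download. It follows that $D\le D_0+O(\eta L)$. The answer to $\bot$ is linear, so linearity is preserved. $\hfill\blacksquare$

\end{document}
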